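\documentclass[twoside,journal]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Optimizing the Density of Full-Duplex Jamming Receivers Using Geometric Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Zheng, Wang, Yang and Lee on the optimal density of full-duplex (FD) jamming receivers in a two-tier decentralized wireless network.
The theorem says that network-wide secrecy throughput, where positive, has exactly one stationary point in the density, and that the optimal density is the smaller of this point and an interference limit.
The original proof bounds a lengthy expression in first- and second-order derivatives.
We replace that calculation by one application of the Cauchy-Schwarz inequality, which shows that the throughput at the geometric mean of two densities exceeds the geometric mean of the two throughputs.
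The theorem follows for the whole range of parameters.
The same argument shows that the joint design of density and jamming power has a unique solution whenever a positive throughput is feasible.
\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{hysical-layer} security protects a message by giving its receiver a better channel than any eavesdropper has \cite{Wyner}.
Such an advantage can be created by jamming, either from the transmitter side \cite{Goel} or from a full-duplex (FD) receiver that jams while it listens \cite{GZheng}.
In a decentralized wireless network (DWN), however, each jammer also disturbs the legitimate links around it.
The resulting tradeoff is commonly measured by the secrecy throughput per unit area \cite{Zhou}, \cite{Zhang}.

Zheng, Wang, Yang and Lee \cite{ZWYL} study this tradeoff for a tier of FD jamming receivers laid over a half-duplex (HD) tier.
Their main design result \cite[Theorem 4]{ZWYL} determines the best density $\lambda$ of the FD tier, and rests on the quasi-concavity of an explicit throughput function $F(\lambda)$.
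The proof in \cite[Appendix E]{ZWYL} shows that $G=\lambda F'/F$ is decreasing.
To this end, it computes the second-order derivative of the secrecy rate, expands $G'$ into five terms, bounds a logarithm, and rearranges the result so that the signs of three coefficients can be inspected.
We know of no shorter proof in the literature.
Quasi-concavity has also been established for related objectives, with the fraction of FD receivers \cite{Hybrid}, the jamming probability \cite{Sensor}, or a parameter of opportunistic jamming \cite{Opportunistic} as the variable.

Our approach comes from geometric programming, where variables and objective are both put on a logarithmic scale.
The underlying notion of convexity with respect to geometric means is classical \cite{Kingman}, \cite{Niculescu}.
Agrawal, Diamond and Boyd \cite{DGP} give a calculus for it, which includes the fact that a power series with nonnegative coefficients is convex in this sense.
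In wireless design, the closest idea is that of Papandriopoulos, Dey and Evans \cite{PDE}, who exploit the concavity of $s\mapsto\ln\ln(1+e^{s})$ for power control.
Lemma \ref{rate_lemma} below extends this property from the Shannon rate to the secrecy rate, and it could also be assembled from that property and the rules in \cite{DGP}.
We therefore claim no novelty for the technique.
Our point is that it disposes of the calculation in \cite{ZWYL}.

\subsection{Our Work and Contributions}
This paper makes two contributions.
\begin{itemize}
\item
We prove \cite[Theorem 4]{ZWYL} in full, and recover the monotonicity of $G$ as well.
The proof uses the exponential series, the Cauchy-Schwarz inequality and the basic properties of concave functions.
No second-order derivative appears, and $F'$ is computed only to match it with the equation in the statement.
No lemma of \cite{ZWYL} or result of the works above is needed.
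\item
We apply the same argument to density and jamming power together.
This gives the quasi-concavity in the jamming power, which is stated without proof in \cite[Sec. III-C]{ZWYL}, and the uniqueness of the joint optimum.
\end{itemize}

\subsection{Organization and Notations}
Section II recalls the network and its design problem.
Section III treats the optimal density, Section IV adds the jamming power as a variable, and Section V concludes.

\emph{Notations}:
we write $\ln(\cdot)$ for the natural logarithm, a prime for a derivative, and $[x]^+$ for $\max(x,0)$.
For nonnegative numbers $x_0$ and $x_1$, their geometric mean is $\bar x\triangleq\sqrt{x_0x_1}$.

\section{System Model}
We adopt the single-antenna jamming model of \cite[Secs. II and III]{ZWYL}.
The HD links, the FD links and the eavesdroppers form Poisson point processes with densities $\lambda_h$, $\lambda$ and $\lambda_e$.
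Their receivers have $N_h$, $N_f\ge3$ and $N_e$ antennas, respectively.
The HD and FD links have lengths $D_h$ and $D_f$ and transmit powers $P_h$ and $P_f$, and every FD receiver jams with power $P_t$.
The path-loss exponent is $\alpha>2$.
We put $\delta\triangleq2/\alpha$, $P_{ab}\triangleq P_a/P_b$, $C\triangleq\pi\Gamma(1+\delta)\Gamma(1-\delta)$ and $K_N\triangleq\prod_{l=1}^{N-1}(1-\delta/l)$.

\subsection{Performance Metric and Design Problem}
Each FD link must have connection probability $\sigma$ and secrecy outage probability $\epsilon$, both in $(0,1)$.
In the regime of high reliability, short links and large $N_e$, these requirements are represented in \cite{ZWYL} by the signal-to-interference ratio (SIR) thresholds
\begin{equation}\label{thresholds}
\beta_t(\lambda)=X(1+Y\lambda)^{-\alpha/2},\qquad
\beta_e(\lambda)=Z\lambda^{-\alpha/2},
\end{equation}
for the receiver and for the eavesdroppers, respectively.
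Here $Y\triangleq(1+P_{tf}^{\delta})/B$, $Z\triangleq Z_0/P_{tf}$, $B\triangleq P_{hf}^{\delta}\lambda_h$, and
\begin{equation*}
X\triangleq\left(\frac{1-\sigma}{CD_f^2K_{N_f-2}B}\right)^{\frac{\alpha}{2}},\quad
Z_0\triangleq\left(\frac{\pi\lambda_eN_e}{C\ln\frac{1}{1-\epsilon}}\right)^{\frac{\alpha}{2}}.
\end{equation*}
The secrecy rate in nats for thresholds $x$ and $y$ is
\begin{equation}\label{rate}
R(x,y)\triangleq\ln\frac{1+x}{1+y},
\end{equation}
and \emph{network-wide secrecy throughput} is
\begin{equation}\label{throughput}
\mathcal{T}_s=\frac{\sigma}{\ln2}[F(\lambda)]^+,\quad
F(\lambda)\triangleq\lambda R\big(\beta_t(\lambda),\beta_e(\lambda)\big).
\end{equation}
The HD tier must keep a throughput $T_c>0$ at connection probability $\sigma_c\in(0,1)$.
In \cite{ZWYL}, this requirement takes the form $\lambda\le\lambda^U\triangleq Q/(1+P_{tf}^{\delta})$, with
\begin{equation*}
Q\triangleq\frac{P_{hf}^{\delta}(1-\sigma_c)}{CD_h^2K_{N_h}}
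\left(2^{T_c/(\lambda_h\sigma_c)}-1\right)^{-\delta}-B.
\end{equation*}
The design problem is therefore
\begin{equation}\label{problem}
\max_{\lambda}~\mathcal{T}_s,\quad\mathrm{s.t.}~0<\lambda\le\lambda^U.
\end{equation}

As in \cite[Theorem 4]{ZWYL}, the thresholds \eqref{thresholds} are part of the definition of the problem, and the accuracy with which they describe the network is a separate matter.
In Section III, $X$, $Y$ and $Z$ may be any positive numbers and $\lambda^U$ any real number.

\section{Optimal Density of the FD Tier}
In this section, we first prove an inequality for the secrecy rate, and then use it to solve problem \eqref{problem}.

\subsection{Secrecy Rate}
The rate \eqref{rate} is a difference of two logarithms, which is what makes its derivatives awkward to compare.
If we ask instead for the receiver threshold needed to support a given rate, we obtain a series with no negative term.
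This leads to the following lemma.

\begin{lemma}\label{rate_lemma}
If $x_0>y_0\ge0$ and $x_1>y_1\ge0$, then
\begin{equation}\label{rate_inequality}
R(\bar x,\bar y)\ge\sqrt{R(x_0,y_0)R(x_1,y_1)}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $r_i\triangleq R(x_i,y_i)>0$ for $i=0,1$, so that
\begin{equation*}
x_i=(1+y_i)e^{r_i}-1=\sum_{n\ge1}\frac{r_i^n}{n!}+\sum_{n\ge0}\frac{y_ir_i^n}{n!}.
\end{equation*}
By the Cauchy-Schwarz inequality, the geometric mean of two sums of nonnegative terms is at least the sum of the termwise geometric means.
Hence
\begin{equation*}
\bar x\ge\sum_{n\ge1}\frac{\bar r^n}{n!}+\sum_{n\ge0}\frac{\bar y\bar r^n}{n!}=(1+\bar y)e^{\bar r}-1,
\end{equation*}
that is, $R(\bar x,\bar y)\ge\bar r$.
\end{IEEEproof}

\subsection{Network-wide Secrecy Throughput}
Write $f_1\triangleq1+\beta_t(\lambda)$ and $f_2\triangleq1+\beta_e(\lambda)$.
When $X/Z>Y^{\alpha/2}$, let $\lambda^L\triangleq1/\big((X/Z)^{\delta}-Y\big)$.
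The next theorem is \cite[Theorem 4]{ZWYL}, with the range of the root made explicit and the concavity statement added.

\begin{theorem}\label{density_theorem}
The optimal density for problem \eqref{problem} is
\begin{equation}\label{optimum}
\lambda^*=
\begin{cases}
\min(\lambda^{\star},\lambda^U),& X/Z>Y^{\alpha/2}\text{ and }\lambda^L\le\lambda^U,\\
\varnothing,&\text{otherwise},
\end{cases}
\end{equation}
where $\varnothing$ indicates that no feasible density gives $\mathcal{T}_s>0$.
Whenever $X/Z>Y^{\alpha/2}$, the equation
\begin{equation}\label{root}
\ln\frac{f_1}{f_2}+\frac{\alpha}{2}\cdot
\frac{f_1(f_2-1)-\lambda Y(f_1-f_2)}{f_1f_2(1+\lambda Y)}=0
\end{equation}
has exactly one root $\lambda^{\star}$ in $[\lambda^L,\infty)$.
Its left-hand side is positive on $[\lambda^L,\lambda^{\star})$ and negative on $(\lambda^{\star},\infty)$.
Moreover, on $(\lambda^L,\infty)$, $F$ is quasi-concave and $\ln F$ is strictly concave in $\ln\lambda$.
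\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix \ref{appendix_density}.
\end{IEEEproof}

Theorem \ref{density_theorem} justifies the bisection method of \cite{ZWYL}.
Suppose that $\lambda^L<\lambda^U$.
If the left-hand side of \eqref{root} is nonnegative at $\lambda^U$, then $\lambda^*=\lambda^U$; if not, bisection on $[\lambda^L,\lambda^U]$ converges to $\lambda^*$.
The lower end of this bracket matters: $F$ tends to zero as $\lambda\to0$ and vanishes at $\lambda^L$, so Rolle's theorem gives \eqref{root} a further root in $(0,\lambda^L)$, where the throughput is zero.

Since $X$, $Y$ and $Z$ are arbitrary, the theorem also covers multi-antenna jamming with one stream, which has the same objective with other constants \cite[Sec. IV-C]{ZWYL}.
We make no claim for two or more streams, where $\beta_e$ is no longer of the form \eqref{thresholds}.

\section{Joint Design of Density and Jamming Power}
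In this section, we let $P_t$ vary as well and write $F(\lambda,P_t)$ for the function in \eqref{throughput}.
The constants $X$, $Z_0$, $B$ and $Q$ do not depend on $P_t$.
Lemma \ref{rate_lemma} involves only the two thresholds, so it applies without change.

\begin{proposition}\label{joint_proposition}
In the coordinates $(\ln\lambda,\ln P_t)$, the region where $F>0$ is convex, and $\ln F$ is strictly concave on it.
In particular, $\mathcal{T}_s$ is quasi-concave in $P_t$ for each fixed $\lambda$.
If some pair $(\lambda,P_t)$ with $\lambda(1+P_{tf}^{\delta})\le Q$ gives $\mathcal{T}_s>0$, then exactly one pair maximizes $\mathcal{T}_s$ under this constraint.
\end{proposition}
\begin{IEEEproof}
The proof is given in Appendix \ref{appendix_joint}.
\end{IEEEproof}

The constraint is also convex in these coordinates.
Proposition \ref{joint_proposition} thus turns the joint design into a convex program in two variables.

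\section{Conclusions}
This paper reproves the optimal-density theorem for FD jamming receivers in a two-tier DWN.
The threshold needed to support a secrecy rate is a series with nonnegative terms, and the Cauchy-Schwarz inequality for this series makes the throughput strictly concave on a log-log scale.
This accounts for the single sign change on which bisection relies, and it remains valid when the jamming power is optimized together with the density.

\appendix
\subsection{Proof of Theorem \ref{density_theorem}}
\label{appendix_density}

The function $F$ has the sign of $\beta_t/\beta_e-1$, and
\begin{equation*}
\frac{\beta_t(\lambda)}{\beta_e(\lambda)}=\frac{X}{Z}\left(Y+\frac{1}{\lambda}\right)^{-\alpha/2}.
\end{equation*}
If $X/Z\le Y^{\alpha/2}$, then $F<0$ everywhere and $\lambda^*=\varnothing$.
Assume from now on that $X/Z>Y^{\alpha/2}$.
Then $F>0$ exactly on $(\lambda^L,\infty)$, and $F(\lambda^L)=0$.
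Also, $F\to0$ as $\lambda\to\infty$, because $0<F<\lambda\beta_t(\lambda)$ on this interval and $\alpha>2$.

Take distinct $\lambda_0,\lambda_1>\lambda^L$, and put $x_i\triangleq\beta_t(\lambda_i)$ and $y_i\triangleq\beta_e(\lambda_i)$, so that $x_i>y_i$.
Since $\beta_e$ is a constant times a power of $\lambda$, we have $\beta_e(\bar\lambda)=\bar y$.
Since $2\bar\lambda<\lambda_0+\lambda_1$, we have $(1+Y\bar\lambda)^2<(1+Y\lambda_0)(1+Y\lambda_1)$, that is, $\beta_t(\bar\lambda)>\bar x$.
Therefore
\begin{equation}\label{key}
F(\bar\lambda)\stackrel{\mathrm{(a)}}{>}\bar\lambda R(\bar x,\bar y)
\stackrel{\mathrm{(b)}}{\ge}\sqrt{F(\lambda_0)F(\lambda_1)},
\end{equation}
where (a) uses that $R$ is strictly increasing in its first argument, and (b) is Lemma \ref{rate_lemma}.

By \eqref{key}, the smooth function $h(t)\triangleq\ln F(e^t)$ is strictly midpoint concave on $(\ln\lambda^L,\infty)$, and hence strictly concave.
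It tends to $-\infty$ at both ends, so it has a maximizer $\ln\lambda^{\star}$.
Its derivative $h'(\ln\lambda)=\lambda F'(\lambda)/F(\lambda)$ is strictly decreasing and vanishes at $\lambda^{\star}$.
Thus $F'>0$ on $(\lambda^L,\lambda^{\star})$ and $F'<0$ on $(\lambda^{\star},\infty)$, and $F$ is quasi-concave on $(\lambda^L,\infty)$.

Formula \eqref{optimum} can now be read off.
If $\lambda^U>\lambda^L$, the unique maximizer is $\min(\lambda^{\star},\lambda^U)$.
If $\lambda^U\le\lambda^L$, every feasible density gives $\mathcal{T}_s=0$; in the boundary case $\lambda^U=\lambda^L$, the value $\lambda^U$ in \eqref{optimum} is therefore optimal, with zero throughput.

Finally, differentiating $F=\lambda\ln(f_1/f_2)$ gives
\begin{equation*}
F'(\lambda)=\ln\frac{f_1}{f_2}
+\frac{\alpha}{2}\left(\frac{f_2-1}{f_2}-\frac{\lambda Y(f_1-1)}{(1+\lambda Y)f_1}\right),
\end{equation*}
which is the left-hand side of \eqref{root} once the two fractions are put over a common denominator.
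At $\lambda^L$ we have $f_1=f_2>1$, so this expression is positive there too.
\hfill\IEEEQED

\subsection{Proof of Proposition \ref{joint_proposition}}
\label{appendix_joint}

Put $\mu\triangleq\lambda P_{tf}^{\delta}$.
The change from $(\ln\lambda,\ln P_t)$ to $(\ln\lambda,\ln\mu)$ is affine and invertible, so we may work with $(\lambda,\mu)$.
The constraint becomes $\lambda+\mu\le Q$, and \eqref{thresholds} becomes
\begin{equation*}
\beta_t=X\left(\frac{B+\lambda+\mu}{B}\right)^{-\alpha/2},\qquad
\beta_e=Z_0\mu^{-\alpha/2}.
\end{equation*}
Hence $F>0$ if and only if $1+B/\mu+\lambda/\mu<B(X/Z_0)^{\delta}$.
The left-hand side is convex in $(\ln\lambda,\ln\mu)$, so this region is convex in those coordinates.

Take distinct points $(\lambda_0,\mu_0)$ and $(\lambda_1,\mu_1)$ of the region, with thresholds $x_i$ and $y_i$ as before.
The two vectors $(\sqrt B,\sqrt{\lambda_i},\sqrt{\mu_i})$ are not proportional, so the Cauchy-Schwarz inequality gives
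\begin{equation*}
(B+\bar\lambda+\bar\mu)^2<(B+\lambda_0+\mu_0)(B+\lambda_1+\mu_1).
\end{equation*}
At $(\bar\lambda,\bar\mu)$ we thus have $\beta_t>\bar x$ and $\beta_e=\bar y$, and both steps of \eqref{key} carry over.
With continuity, this proves the strict concavity of $\ln F$.
For fixed $\lambda$ and any $k>0$, the set of $P_t$ with $F\ge k$ is then an interval, which is the claimed quasi-concavity.

Suppose that some feasible point has $F=k>0$.
Every feasible point with $F\ge k$ satisfies $k/X\le\lambda\le Q$ and $(Z_0/X)^{\delta}\le\mu\le Q$, because $F<\lambda X$ and $\beta_e<\beta_t<X$ there.
These points form a compact set, so the maximum is attained.
If two distinct points attained it, their geometric mean would be feasible, since $2(\bar\lambda+\bar\mu)\le\lambda_0+\mu_0+\lambda_1+\mu_1\le2Q$.
By strict concavity it would give a larger value of $F$, which is impossible.
\hfill\IEEEQED

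\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, pp.~1355--1387, 1975.

\bibitem{Goel}
S.~Goel and R.~Negi, ``Guaranteeing secrecy using artificial noise,'' \emph{IEEE Trans. Wireless Commun.}, vol.~7, no.~6, pp.~2180--2189, 2008.

\bibitem{GZheng}
G.~Zheng, I.~Krikidis, J.~Li, A.~P. Petropulu, and B.~Ottersten, ``Improving physical layer secrecy using full-duplex jamming receivers,'' arXiv:1308.0094, 2013.

\bibitem{Zhou}
X.~Zhou, R.~K. Ganti, J.~G. Andrews, and A.~Hj{\o}rungnes, ``On the throughput cost of physical layer security in decentralized wireless networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~10, no.~8, pp.~2764--2775, 2011.

\bibitem{Zhang}
X.~Zhang, X.~Zhou, and M.~R. McKay, ``Enhancing secrecy with multi-antenna transmission in wireless ad hoc networks,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~8, no.~11, pp.~1802--1814, 2013.

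\bibitem{ZWYL}
T.-X. Zheng, H.-M. Wang, Q.~Yang, and M.~H. Lee, ``Safeguarding decentralized wireless networks using full-duplex jamming receivers,'' arXiv:1610.06270, 2016.

\bibitem{Hybrid}
T.-X. Zheng, H.-M. Wang, J.~Yuan, Z.~Han, and M.~H. Lee, ``Physical layer security in wireless ad hoc networks under a hybrid full-/half-duplex receiver deployment strategy,'' arXiv:1703.08941, 2017.

\bibitem{Sensor}
T.-X. Zheng, X.~Chen, C.~Wang, K.-K. Wong, and J.~Yuan, ``Physical layer security in large-scale random multiple access wireless sensor networks: A stochastic geometry approach,'' arXiv:2204.06257, 2022.

\bibitem{Opportunistic}
C.~Wang and H.-M. Wang, ``Opportunistic jamming for enhancing security: Stochastic geometry modeling and analysis,'' arXiv:1602.08567, 2016.

\bibitem{Kingman}
J.~F.~C. Kingman, ``A convexity property of positive matrices,'' \emph{Quart. J. Math.}, vol.~12, pp.~283--284, 1961.

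\bibitem{Niculescu}
C.~P. Niculescu, ``Convexity according to the geometric mean,'' \emph{Math. Inequal. Appl.}, vol.~3, no.~2, pp.~155--167, 2000.

\bibitem{DGP}
A.~Agrawal, S.~Diamond, and S.~Boyd, ``Disciplined geometric programming,'' arXiv:1812.04074, 2018.

\bibitem{PDE}
J.~Papandriopoulos, S.~Dey, and J.~Evans, ``Optimal and distributed protocols for cross-layer design of physical and transport layers in MANETs,'' \emph{IEEE/ACM Trans. Netw.}, vol.~16, no.~6, pp.~1392--1405, 2008.

\end{thebibliography}

\end{document}
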